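# Honest and Adaptive Credible Balls from a General Class of Shrinkage Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the frequentist coverage of Bayesian credible balls for a high-dimensional normal mean. Confidence balls can be honest over the whole parameter space and still adapt to sparsity or smoothness, down to a squared radius of order $\sqrt n$. The known coverage results for adaptive posteriors exclude part of the parameter space, and most also enlarge the radius by a large factor. We show that neither concession is necessary. We add a variance component common to all coordinates to the tail robust shrinkage priors of Ghosh and Chakrabarti (2014), which include the horseshoe. For an explicit proper hyperprior, the ordinary $(1-\alpha)$ credible ball around the posterior mean has asymptotic coverage at least $1-\alpha$ uniformly over $\mathbb R^n$, for every $\alpha<1/2$. Its expected squared radius at an $s$-sparse vector is at most of order $s\log(en/s)+\sqrt n$, which is optimal for honest sets. With a simpler hyperprior the same holds after multiplying the radius by $1+o(1)$. In the white noise model we obtain fully Bayesian credible balls that are honest over a Sobolev ball of smoothness $D$ and have minimax size for every smoothness in $[D,2D]$.

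## 1. Introduction

An estimate of a high-dimensional parameter is of limited use without a statement of its accuracy. Suppose that $X\sim N_n(\theta_0,I_n)$. One would like a confidence set that covers every $\theta_0$ with the stated probability, and that is small when $\theta_0$ happens to be sparse or smooth. The first property is called honesty and the second adaptation.

The extent to which both can be had is well understood. Li (1989) showed that a ball which is honest over $\mathbb R^n$ has squared radius at least of order $\sqrt n$. Above this floor adaptation is possible, and it is achieved by estimating the loss of an adaptive estimator. See Beran and Dümbgen (1998), Baraud (2004), Cai and Low (2006) and Robins and van der Vaart (2006), and Nickl and van de Geer (2013) for sparse regression. For functions of Sobolev smoothness at least $D$, the floor allows adaptation exactly over the range $[D,2D]$.

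A posterior distribution supplies credible sets automatically, but their coverage can be very poor (Cox, 1993; Freedman, 1999). For adaptive posteriors, coverage has been proved under self-similarity, polished tail or excessive bias conditions on $\theta_0$. Such results are due to Szabó, van der Vaart and van Zanten (2015a), Ray (2017) and Rousseau and Szabó (2020) for smooth signals. For sparse signals they are due to van der Pas, Szabó and van der Vaart (2017b), Castillo and Szabó (2020) and Belitser and Nurushev (2020). Most of these results also multiply the radius by a large factor.

Some condition on $\theta_0$ is unavoidable when the credible set is smaller than the floor. This does not explain failure in the range where honest adaptive sets exist. Szabó, van der Vaart and van Zanten (2015b) examined that range. They proved that hierarchical Bayes and marginal likelihood empirical Bayes, applied to the usual scale of Gaussian priors, are overconfident even on $[D,2D]$. They restored coverage by choosing the hyperparameter through a frequentist risk estimate. To our knowledge the following question has remained open: *is there a prior whose own credible balls are honest, and as small as honest sets can be?*

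We answer this question affirmatively, using an idea of Ghosh and Chakrabarti (2014). Extending work of van der Pas, Kleijn and van der Vaart (2014) on the horseshoe prior of Carvalho, Polson and Scott (2010), they studied normal scale mixtures whose mixing density has a polynomial tail. They split the posterior of the shrinkage coefficient $\kappa$ into a part near zero and a remainder. On the first part, the substitution $u=\kappa x^2$ gives a gamma integral. In this way $\kappa x^2$ is controlled however large the observation $x$ is. They used this to obtain contraction rates when the sparsity is known, and did not consider coverage. Uniformity in the observation is also what honesty over $\mathbb R^n$ requires. Here it bounds the posterior moments, the scores and the curvature of the marginal likelihood for all data.

The second ingredient is a Gaussian variance component shared by all coordinates. The unbiased risk estimate of Stein (1981) exceeds the posterior variance by exactly twice the score for this component. Hence a posterior which learns the component also estimates its own loss. We show that the posterior law of this score is asymptotically dominated by the sampling law of $\|X-\theta_0\|^2-n$, and this yields the nominal level.

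Several other ideas are borrowed. Comparisons of posterior and frequentist loss in expectation go back to Johnstone (1988) and Lu and Berger (1989). Priors with a sparse and a dense part were used by Zhou, Carbonetto and Stephens (2013). The score for the global parameter of the horseshoe was analysed by van der Pas, Szabó and van der Vaart (2017a), and an exponential hyperprior for that parameter appears in Zhai and Ročková (2026).

Section 2 describes the priors, Section 3 states the results and Section 4 discusses their scope. All proofs are in the Appendix.

### Notations and Definition

The Euclidean norm is $\|\cdot\|$, the standard normal distribution function is $\Phi$, and $\Lambda=\log(en)$. The set of vectors with at most $s$ non-zero entries is $\ell_0[s]$. The letters $c,C$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on the density $\pi$ and the number $B$ of Section 2. We write $x\lesssim y$ for $x\le Cy$.

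**Definition 1.1.** Random sets $\mathcal C_n$ are *asymptotically honest* at level $1-\alpha$ over $\Theta_n$ if $\liminf_n\inf_{\theta_0\in\Theta_n}P_{\theta_0}(\theta_0\in\mathcal C_n)\ge1-\alpha$.

## 2. Tail Robust Shrinkage Priors with a Common Variance Component

We observe $X=\theta_0+Z$ with $Z\sim N_n(0,I_n)$ and $n\ge2$. The coordinates are divided into fixed blocks $I_1,\dots,I_J$ of sizes $n_1,\dots,n_J$, where $J\le\Lambda^2$. One block suffices for nearly black vectors, and dyadic blocks will be used for smooth signals. The local variances have a density $\pi$ of the form studied by Ghosh and Chakrabarti (2014).

**Assumption 2.1.** $\pi(s)=s^{-a-1}L(s)$ for $s>0$, where $0<a<1$ and $L$ is a bounded positive measurable function with a limit $L(\infty)\in(0,\infty)$.

The horseshoe and the standard double Pareto prior satisfy this with $a=1/2$. So do the three parameter beta and inverse gamma mixtures with tail index $a<1$.

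Given $v\ge1$ and $\tau_1,\dots,\tau_J\in(0,1]$, the coordinates are independent, with
$$
\theta_i\mid\lambda_i\sim N\big(0,\;v-1+v\tau_j^2\lambda_i^2\big),\qquad \lambda_i^2\sim\pi,\qquad i\in I_j. \tag{2.1}
$$
The common variance component is $v-1$. The choice $v=1$ gives the usual global-local prior.

Put $k=1/v$, $t_j=\tau_j^{2a}$ and $h=(k,t_1,\dots,t_J)$. The entries of $h$ are independent a priori, and $t_j$ has density proportional to
$$
e^{-Bn_jt},\qquad 1/n\le t\le1.
$$
Here $B\ge B_0$ is fixed, and the constant $B_0$, determined in Lemma A.4, depends only on $\pi$. We consider two distributions for $k$.

* Under the **plain prior**, $k$ is uniform on $(0,1)$, a member of the family of Strawderman (1971). In this case we set $k_0=0$.
* Under the **tilted prior**, with $k_0=n^{-1/40}$ and $k_1=n^{-3}$, the law of $k$ is proportional to
$$
e^{n(1-k)^2/8}\,1\{k_0\le k\le1\}\,dk+k_0^{n/4}k_1^{-n/2}\,\delta_{k_1}(dk). \tag{2.2}
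$$

Both priors are proper, and neither depends on the data or on the credible level. The exponential factor in (2.2) makes the posterior cautious once its variance is well above $\sqrt n$. At the atom the posterior is nearly $N_n(X,I_n)$. The weight of the atom lets it take over when there is little to gain from shrinkage.

Let $T=E(\theta\mid X)$ and define $\hat r_\alpha$ by $\Pi(\|\theta-T\|\le\hat r_\alpha\mid X)=1-\alpha$. The *ordinary credible ball* is
$$
\mathcal B_\alpha=\{\theta:\|\theta-T\|\le\hat r_\alpha\}.
$$
We measure its size against a complexity of the kind used by Birgé and Massart (2001),
$$
K(\theta_0)=\sum_{j=1}^J\;\min_{A_j\subset I_j}\Big\{|A_j|\log\frac{en_j}{|A_j|}+\sum_{i\in I_j\setminus A_j}\theta_{0i}^2\Big\}, \tag{2.3}
$$
where the first term is zero if $A_j$ is empty. Note that $K(\theta_0)\le n$.

## 3. Theoretical Results

Assumption 2.1 is in force throughout. Theorem 3.1 bounds the size of the credible ball. Theorems 3.2 and 3.3 establish honesty under the tilted and the plain prior, and Theorem 3.4 treats the white noise model.

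**Theorem 3.1.** *Under either prior, for all $\theta_0\in\mathbb R^n$ and $\alpha\in(0,1)$,*
$$
\alpha\,E_{\theta_0}\hat r_\alpha^2\le E_{\theta_0}\int\|\theta-\theta_0\|^2\,d\Pi(\theta\mid X)\lesssim K(\theta_0)+\sqrt n .
$$

*Proof.* Given in the Appendix.

With a single block we obtain, simultaneously for all $1\le s\le n$ and with no bound on the signal strength,
$$
\sup_{\theta_0\in\ell_0[s]}E_{\theta_0}\hat r_\alpha^2\lesssim\alpha^{-1}\big\{s\log(en/s)+\sqrt n\big\}. \tag{3.1}
$$
Neither term can be reduced for an honest ball. The second is the floor of Li (1989). The first is the minimax estimation rate (Donoho et al., 1992), which also bounds the size of confidence sets from below (Robins and van der Vaart, 2006). Our main result is that this ball is honest.

**Theorem 3.2.** *Under the tilted prior, for every $\alpha\in(0,1/2)$,*
$$
\liminf_{n\to\infty}\;\inf_{\theta_0\in\mathbb R^n}P_{\theta_0}(\theta_0\in\mathcal B_\alpha)\ge1-\alpha .
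$$

*Proof.* Given in the Appendix.

The infimum includes vectors with many entries just below the detection threshold, which excessive bias conditions rule out. The next theorem shows that the special form of (2.2) serves only to remove a factor tending to one.

**Theorem 3.3.** *Under the plain prior, for every $\alpha\in(0,1)$,*
$$
\liminf_{n\to\infty}\;\inf_{\theta_0\in\mathbb R^n}P_{\theta_0}\big(\|\theta_0-T\|\le(1+n^{-1/15})\,\hat r_\alpha\big)\ge1-\alpha .
$$

*Proof.* Given in the Appendix.

We turn to the setting of Szabó, van der Vaart and van Zanten (2015b). The observations are $\mu_{0i}+m^{-1/2}Z_i$ for $i\ge1$, and
$$
\mathcal S^\beta(M)=\Big\{\mu:\sum_i i^{2\beta}\mu_i^2\le M^2\Big\}.
$$
Fix $D,M>0$, and put $n=\lceil m^{2/(4D+1)}\rceil$ and $\theta=\sqrt m\,\mu$. Give $(\theta_1,\dots,\theta_n)$ the tilted prior with blocks $I_j=\{i\le n:2^{j-1}\le i<2^j\}$. Independently, let $\theta_{n+1},\dots,\theta_{2n}$ be i.i.d. $N(0,M^2/\sqrt n)$, and let $\theta_i=0$ for $i>2n$.

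**Theorem 3.4.** *Let $\alpha\in(0,1/2)$. As $m\to\infty$, the ordinary $(1-\alpha)$ credible ball for $\mu$ in $\ell_2$ is asymptotically honest at level $1-\alpha$ over $\mathcal S^D(M)$. For every $\beta\in[D,2D]$ its radius satisfies*
$$
\sup_{\mu_0\in\mathcal S^\beta(M)}E_{\mu_0}\hat r_\alpha^2\le C'm^{-2\beta/(2\beta+1)},
$$
*where $C'$ does not depend on $m$ or $\beta$.*

*Proof.* Given in the Appendix.

Thus hierarchical Bayes can be honest and adaptive on the whole range $[D,2D]$, with no logarithmic loss and no enlargement of the radius.

## 4. Discussion

In the problems considered here, credible balls attain the frequentist limits on honest adaptation. The two parts of the prior have separate roles. Polynomial tails let the local variances absorb signals of any size at a logarithmic price. The common component measures the total energy of the signals that are too weak to be detected individually, and adds it to the posterior spread.

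The coverage statements are asymptotic, and we have not optimised their exponents or the constant $B_0$. The tilted prior was built to settle the existence question, and the plain prior is the more natural one to use. We do not know whether the factor in Theorem 3.3 can be dropped. We have assumed a known noise level, without which honest balls of squared radius $o(n)$ do not exist in general (Baraud, 2004). The argument uses Euclidean loss in an essential way.

## Appendix

### A.1 Proofs

We write $\zeta_t=\log(e/t)$, so that $1\le\zeta_t\le\Lambda$ on $[1/n,1]$, and $g(x)=(1+|x|)^{-2a-1}$. All $o(\cdot)$ terms are uniform in $\theta_0$. The first lemma sharpens the estimates of Ghosh and Chakrabarti (2014) by their method.

**Lemma A.1.** *Let $0<\tau\le1$, $t=\tau^{2a}$, $\lambda^2\sim\pi$, $\kappa=1/(1+\tau^2\lambda^2)$ and $x\mid\lambda\sim N(0,1/\kappa)$. Let $m_\tau$ be the marginal density of $x$, and put*
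$$
u=\kappa x^2,\qquad w(x)=E(1-\kappa\mid x),\qquad \psi(x)=\tau\,\partial_\tau\log m_\tau(x).
$$
*Then, for all $x\in\mathbb R$:*

1. $c\,t\,g(x)\le m_\tau(x)\le Cg(x)$;
2. $c\min\{1,te^{x^2/8}\}\le w(x)\le C\min\{1,te^{x^2/2}g(x)\}$;
3. $E(u\mid x)\le C\zeta_t$ *and* $E(u^2\mid x)\le C\zeta_t^2$;
4. $c\,w(x)-Ct\le\psi(x)\le Cw(x)$.

*The constants depend only on $\pi$.*

*Proof.* Put $N_x[G]=\int G\,\kappa^{1/2}e^{-\kappa x^2/2}\pi(\lambda^2)\,d\lambda^2$, so that $N_x[1]$ is a constant multiple of $m_\tau(x)$. For $l=0,1$,
$$
N_x[(1-\kappa)u^l]=t\int_0^1(\kappa x^2)^l\kappa^{a-1/2}(1-\kappa)^{-a}L\Big(\frac{1-\kappa}{\kappa\tau^2}\Big)e^{-\kappa x^2/2}\,d\kappa .
$$
The range $\kappa>1/2$ contributes at most $Ct(1+x^2)e^{-x^2/4}$. On the range $\kappa\le1/2$ substitute $u=\kappa x^2$. The argument of $L$ is then at least $x^2/u-1$. By dominated convergence, as $|x|\to\infty$ and uniformly in $\tau$,
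$$
\frac{N_x[(1-\kappa)u^l]}{t\,g(x)}\to L(\infty)\int_0^\infty u^{l+a-1/2}e^{-u/2}\,du. \tag{A.1}
$$
For bounded $x$, $N_x[1-\kappa]/t$ is bounded above and away from zero, since $L$ is bounded above everywhere and bounded below near infinity. Hence $ctg(x)\le N_x[1-\kappa]\le Ctg(x)$ for all $x$. Using $\kappa\ge1/(1+\lambda^2)$ for the lower bound, and splitting at $\kappa=1/2$ for the upper bound, we also have
$$
\max\{ce^{-x^2/2},\,N_x[1-\kappa]\}\le N_x[1]\le2N_x[1-\kappa]+e^{-x^2/4}.
$$
Parts 1 and 2 follow. By part 1, $E(e^{u/4}\mid x)=m_\tau(x/\sqrt2)/m_\tau(x)\le C/t$, which gives part 3.

Finally, $\psi(x)=E\{(1-\kappa)(u-1)\mid x\}$, so $-1\le\psi/w\le x^2$. By (A.1), $\psi/w\to2a$ uniformly in $\tau$. Thus $\psi\le Cw$ everywhere, and $\psi\ge aw$ for $|x|$ larger than some $x_0$. For $|x|\le x_0$ we have $\psi\ge-w$ and $w\le Ct$. This proves part 4. ∎

Let $E_h$ denote posterior expectation given $X$ and $h$. For $i\in I_j$, Lemma A.1 applies with $x=x_i=\sqrt k\,X_i$ and $\tau=\tau_j$. Write $w_i=w(x_i)$, $\kappa_i=k/(1+\tau_j^2\lambda_i^2)$ and $u_i=\kappa_iX_i^2$. Given $X$, $h$ and $\lambda_i$,
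$$
\theta_i\sim N\big((1-\kappa_i)X_i,\;1-\kappa_i\big). \tag{A.2}
$$
Let $T_h=E_h\theta$, let $V_i$ be the variance of $\theta_i$ under $E_h$, and let $d_i=E_h(1-\kappa_i)$. As usual, $\partial T_{h,i}/\partial X_i=V_i$. Define
$$
V_h=\sum_iV_i,\qquad d_h=\sum_id_i,\qquad Q_h=\|T_h-\theta_0\|^2,\qquad R_h=V_h+Q_h=E_h\|\theta-\theta_0\|^2,
$$
$$
S_h=E_h\|X-\theta\|^2-n=\sum_iE_h\{\kappa_i(u_i-1)\},\qquad U_h=Z^\top(T_h-\theta_0)-V_h,\qquad \chi=\|Z\|^2-n .
$$
Expanding $S_h+n=\|Z-(T_h-\theta_0)\|^2+V_h$ gives the identity on which the proofs rest:
$$
Q_h-V_h=S_h-\chi+2U_h. \tag{A.3}
$$

Let $\ell$ be the log marginal likelihood of $h$. We use $\partial_v$ for differentiation in $v=1/k$ with all the numbers $\sigma_j=t_jv^a$ held fixed. This changes only the term $v-1$ in (2.1).

**Lemma A.2.** *For all $X$ and all $h\in(0,1]\times[1/n,1]^J$, and for $i\in I_j$:*

1. $1-k\le d_i\le V_i\le1-k+C\zeta_{t_j}w_i\le C\Lambda$, *and* $(T_{h,i}-X_i)^2\le Ck\Lambda$;
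2. $E_h(\theta_i-X_i)^4\le C\Lambda^2$ *and* $E_h(\theta_i-T_{h,i})^4\le C\Lambda^2V_i$;
3. $\partial_v\ell=S_h/2$, $\;|\partial_v^2\ell|+|\partial_vd_h|\le C\Lambda^2n$, *and* $|\partial_v^2\ell+n/2+S_h|\le C\Lambda^2d_h$;
4. *$T_{h,i}$ and $V_i$ are $C\Lambda^2$-Lipschitz in each of $\sqrt k$ and $\log t_j$.*

*Proof.* Write $\kappa=\kappa_i/k$. By (A.2), $V_i=d_i+kx_i^2\operatorname{Var}_h\kappa$ and $d_i=1-k+kw_i$. If $w_i\ge1/2$, then $x_i^2\operatorname{Var}_h\kappa\le E_hu_i\lesssim\zeta_{t_j}w_i$. If $w_i<1/2$, then $x_i^2\le2E_hu_i$ and $\operatorname{Var}_h\kappa\le w_i$, which gives the same bound. Also $(\kappa_iX_i)^2\le ku_i$. This proves part 1 and the first bound in part 2.

Since $\partial_v\kappa_i=-\kappa_i^2$, the $i$th term $\ell_i$ of $\ell$ satisfies
$$
\partial_v\ell_i=\tfrac12E_h\{\kappa_i(u_i-1)\},\qquad
\partial_v^2\ell_i=E_h\{\kappa_i^2(\tfrac12-u_i)\}+\tfrac14\operatorname{Var}_h\{\kappa_i(u_i-1)\}.
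$$
Likewise $\partial_vd_i=E_h\kappa_i^2-\frac12\operatorname{Cov}_h\{\kappa_i,\kappa_i(u_i-1)\}$. All three are $O(\Lambda^2)$ by Lemma A.1.

It remains to show that $E_h(\theta_i-T_{h,i})^4$ and $\partial_v^2\ell_i+\frac12+2\partial_v\ell_i$ are $O(\Lambda^2d_i)$. This is now clear if $d_i\ge1/2$. If $d_i<1/2$, then $X_i^2\le2E_hu_i\lesssim\Lambda$, and the first quantity is at most $16E_h\theta_i^4\lesssim\Lambda^2d_i$ by (A.2). The second has the form $E_hP_1(\kappa_i)+\operatorname{Var}_hP_2(\kappa_i)$. Here $P_1,P_2$ are polynomials of degree at most three with coefficients $O(\Lambda)$, and $P_1(1)=0$. The claim follows because $|P_l(\kappa_i)-P_l(1)|\lesssim\Lambda(1-\kappa_i)$.

For part 4, write
$$
|T_{h,i}-X_i|=\sqrt k\,E_h\sqrt{\kappa u_i},\qquad V_i=1+kE_h\{\kappa(u_i-1)\}-(T_{h,i}-X_i)^2 .
$$
At fixed $\lambda_i$, the logarithmic derivatives of $\kappa$ and $u_i$ with respect to $\log k$ and $\log t_j$ are bounded, and the corresponding scores are $O(1+u_i)$. So the derivatives of $T_{h,i}$ and $V_i$ in these variables are $O(\sqrt k\Lambda^2)$, which implies part 4. ∎

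**Lemma A.3.** *For $0<\delta\le1/2$,*
$$
E_{\theta_0}\sup_h\,(|U_h|-\delta R_h)_+\lesssim\Lambda^4/\delta .
$$

*Proof.* Fix $h$ and regard $f_i=T_{h,i}-\theta_{0i}$ as a function of $Z_i$. Then $0\le f_i'=V_i\le C_1\Lambda$ for some $C_1\ge1$. Let $b=\pm\delta/(C_1\Lambda)$. The map $z\mapsto z-bf_i(z)$ has derivative in $[1/2,3/2]$, so a change of variables gives
$$
E_{\theta_0}\big[e^{bZ_if_i-b^2f_i^2/2}(1-bf_i')\big]=1.
$$
Use $\log(1-y)\ge-y-y^2$ for $|y|\le1/2$, and multiply over $i$. This yields $E_{\theta_0}\exp\{|b|(\pm U_h-\delta R_h)\}\le1$. Hence the expected maximum of $(|U_h|-\delta R_h)_+$ over any $N$ values of $h$ is at most $|b|^{-1}\log(1+2N)$.

Take a grid of mesh $n^{-3}$ in $\sqrt k,\log t_1,\dots,\log t_J$. It has $\log N\lesssim J\Lambda\le\Lambda^3$. By Lemma A.2, rounding $h$ to the grid changes $U_h$ and $R_h$ by at most $C\Lambda^2n^{-3}\sum_i(|Z_i|+\Lambda)$, which has bounded expectation. ∎

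Let $\Pi_0$ be the posterior conditioned on $k\in[k_0,1]$. Write $\langle\cdot\rangle$ for expectation under $\Pi_0$, and put $T_0=\langle\theta\rangle$. Let $p$ be the posterior probability of the atom $k_1$. Under the plain prior, $p=0$ and $\Pi_0$ is the full posterior.

**Lemma A.4.** *Under either prior, $E_{\theta_0}\langle R_h\rangle\lesssim K(\theta_0)+\sqrt n$.*

*Proof.* Let the sets $A_j$ attain the minima in (2.3). Put $s_j=|A_j|$ and $b_j=\sum_{I_j\setminus A_j}\theta_{0i}^2$, and let $K_j$ be the $j$th term of (2.3). Put $W_j=\sum_{I_j}w_i$.

*The local weights.* The function $e^{x^2/2}g(x)$ is positive, continuous and eventually increasing in $|x|$, and $|x_i|\le|X_i|$. So Lemma A.1 gives $w_i\lesssim\omega_{t_j}(X_i)$, where $\omega_t(x)=\min\{1,te^{x^2/2}g(x)\}$. As $g$ is integrable, $E\omega_t(Z_1)\lesssim t$. By symmetry and the Cauchy–Schwarz inequality, for real $y$,
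$$
E\omega_t(y+Z_1)\le E\{\omega_t(Z_1)\cosh(yZ_1)\}\lesssim t+\sqrt t\,y^2e^{y^2},
$$
where we used $E(\cosh(yZ_1)-1)^2\le y^4e^{2y^2}$. Apply this when $y^2\le\zeta_t/4$, and use $\omega_t\le1$ otherwise. We get $E\omega_t(y+Z_1)\lesssim t+\min\{1,y^2/\zeta_t\}$.

A sum $\Sigma$ of independent $[0,1]$-valued variables satisfies $Ee^{\Sigma-2E\Sigma}\le1$. Apply this to $\sum_{I_j}\omega_t(X_i)$ for the dyadic $t\in[1/n,1]$, and use the monotonicity of $\omega_t$ in $t$. We obtain variables $\xi_j=\xi_j(X)\ge0$ with $E_{\theta_0}\xi_j\lesssim\Lambda$ such that, for all $h$,
$$
W_j\le C\,(n_jt_j+s_j+b_j/\zeta_{t_j}+\xi_j). \tag{A.4}
$$
This constant depends only on $\pi$.

*The global parameters.* Let $q$ be the conditional posterior density of $t=t_j$ given the rest of $h$. Then $t(\log q)'=(2a)^{-1}\sum_{I_j}\psi(x_i)-Bn_jt$. By part 4 of Lemma A.1 and (A.4), there is a $B_0$ depending only on $\pi$ such that, for $B\ge B_0$,
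$$
cW_j-Cn_jt\;\le\; t(\log q)'\;\le\;-n_jt+C(s_j+b_j/\zeta_t+\xi_j). \tag{A.5}
$$
For Lipschitz $f$ we have $\int\{f'+f(\log q)'\}q\,dt=[fq]_{1/n}^1$. We use this three times.

First take $f=(t-t^*)_+\zeta_t$ with $t^*=\max\{1/n,s_j/n_j\}$. The boundary term is non-negative and $f'\le\Lambda$. The upper bound in (A.5) gives $n_j\langle f\rangle\lesssim s_j\zeta_{t^*}+b_j+\Lambda(1+\xi_j)$. Since $t\zeta_t\le f(t)+t^*\zeta_{t^*}$, it follows that $\langle n_jt_j\zeta_{t_j}\rangle\lesssim K_j+\Lambda(1+\xi_j)$.

Next take $f=t(1-t)\zeta_t$, and then $f=1-t$. In both cases the boundary term is non-positive. The lower bound in (A.5), together with $W_j\le n_j$, gives respectively
$$
\langle\zeta_{t_j}W_j\rangle\lesssim\langle n_jt_j\zeta_{t_j}\rangle+\Lambda\lesssim K_j+\Lambda(1+\xi_j),\qquad \langle W_j/t_j\rangle\lesssim n_j. \tag{A.6}
$$

Put $y_i=\min\{x_i^2,\zeta_{t_j}\}$ for $i\in I_j$. By Lemma A.1, $E_hu_i\lesssim y_i$ and $e^{y_i/8}\lesssim w_i/t_j$. Hence $\langle\sum_{A_j}e^{y_i/8}\rangle\lesssim n_j$, and Jensen's inequality gives $\langle\sum_{A_j}y_i\rangle\le8s_j\log(Cn_j/s_j)$. With $A=\bigcup_jA_j$, define
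$$
G_h=\Big(\sum_{i\notin A}X_i^2-n\Big)_++\sum_{i\in A}E_hu_i .
$$
The first term has expectation at most $b+\sqrt{2n+4b}$, where $b=\sum_jb_j$. Since $u_i\le kX_i^2$, we conclude that
$$
\sum_iE_hu_i\le kn+G_h,\qquad E_{\theta_0}\langle G_h\rangle\lesssim K(\theta_0)+\sqrt n. \tag{A.7}
$$

*The common component.* Now let $q$ be the conditional density of $k$ given $t_1,\dots,t_J$ under $\Pi_0$. Under either prior,
$$
2k(\log q)'\ge n-\sum_iE_hu_i-\tfrac12n(1-k)\ge\tfrac12n(1-k)-G_h .
$$
Integrate by parts against $f=k\min\{1,\sqrt n(1-k)\}$. The boundary term is non-positive and $f'\ge-\sqrt n$. Also $n(1-k)\le(f/k)\,n(1-k)+\sqrt n$. Therefore $n\langle1-k\rangle\le5\sqrt n+2\langle G_h\rangle$. Part 1 of Lemma A.2 and (A.6) now give
$$
E_{\theta_0}\langle V_h\rangle\lesssim K(\theta_0)+\sqrt n+J\Lambda^2\lesssim K(\theta_0)+\sqrt n .
$$

*The loss.* By (A.7), $S_h\le\sum_iE_hu_i-n+d_h\le G_h+V_h$. So (A.3) gives $R_h\le3V_h+G_h-\chi+2U_h$. Take expectations and apply Lemma A.3 with $\delta=1/4$. The resulting term $\frac12E_{\theta_0}\langle R_h\rangle$ can be moved to the left, since $R_h\le2\|Z\|^2+Cn\Lambda$ is integrable. ∎

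**Lemma A.5.** *Under the tilted prior there is a constant $\delta_0>0$ such that, for large $n$:*

1. $\Pi(k_0\le k\le2k_0\mid X)\le e^{-n}$ *for all $X$;*
2. *if $K(\theta_0)\le\delta_0n$ and $\|Z\|^2\le2n$, then $p\le e^{-n}$;*
3. *given $X$ and $k=k_1$, one can write $\theta=X+Z'+\Xi$, where $Z'\sim N_n(0,I_n)$ and $E\|\Xi\|^2\lesssim\Lambda n^{-2}$.*

*Proof.* Fix $t_1,\dots,t_J$. The likelihood of $k$ is $k^{n/2}F(k)$, where $F(k)=\prod_j\prod_{i\in I_j}m_{\tau_j}(\sqrt kX_i)$ is non-increasing. The atom has unnormalised posterior weight $k_0^{n/4}F(k_1)$. The interval $[k_0,2k_0]$ has weight at most $e^{n/8}(2k_0)^{n/2}F(k_1)$. This proves part 1.

The interval $[1/2,1]$ has weight at least $2^{-1-n/2}F(1)$. Each factor of $F(k_1)/F(1)$ is at most $e^{X_i^2/2}$. By part 1 of Lemma A.1, it is also at most $Cnk_1^{-a-1/2}\le e^{C\Lambda}$. Use the second bound for $i\in A$ and the first otherwise. Then
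$$
p\le2^{1+n/2}\exp\big\{-\tfrac1{160}n\log n+\|Z\|^2+C\Lambda K(\theta_0)\big\},
$$
which proves part 2. Part 3 follows from (A.2), because $\kappa_i\le n^{-3}$ and $E_h(\kappa_iX_i)^2\lesssim\Lambda n^{-3}$. ∎

**Proof of Theorem 3.1.** The first inequality follows from Markov's inequality and the fact that $T$ minimises the posterior expected squared distance. For the second we may assume that $n$ is large, since $R_h\le2\|Z\|^2+Cn\Lambda$.

In view of Lemma A.4, only the atom remains to be considered. It contributes at most $E_{\theta_0}\{p(2\|Z\|^2+3n)\}$. If $K(\theta_0)>\delta_0n$, this is at most $5n\lesssim K(\theta_0)$. Otherwise it is bounded, by part 2 of Lemma A.5 and the exponential tail bound for $\|Z\|^2$. ∎

From now on $\varepsilon=n^{-1/15}$. We put $\varepsilon'=\varepsilon$ under the tilted prior and $\varepsilon'=0$ under the plain prior. The next lemma describes the posterior law of the score, and holds for arbitrary data.

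**Lemma A.6.** *For each fixed $z\in\mathbb R$, uniformly in $X\in\mathbb R^n$:*

1. $\Pi_0\big(k\ge2k_0,\;S_h>\Lambda^2\sqrt n-\varepsilon'V_h\big)=o(1)$;
2. $\Pi_0\big(k\ge2k_0,\;S_h\ge z\sqrt{2n},\;V_h\le n^{2/3}\big)\le1-\Phi(z)+o(1)$.

*Proof.* By (A.5), the conditional density of $t_j$ satisfies $(\log q)'\ge-Cn$. Integrating $q$ over $[t,t+1/n]$ shows that $q(t)\lesssim n$ for $t\le2/n$. Hence $\min_jnt_j\ge1+n^{-1/4}$ outside a set of probability $O(Jn^{-1/4})$. Call $h$ *interior* if it has this property and $k\ge2k_0$.

Condition on $\sigma_1,\dots,\sigma_J$. Then $v$ ranges over an interval with left end point $v_-\ge1$. If $h$ is interior, this interval contains $[v,v+n^{-1/4}]$. The conditional density of $v$ is proportional to
$$
v^{-2-aJ}e^{\ell(v)+P(v)},\qquad P(v)=\gamma n(1-1/v)^2-B\sum_jn_j\sigma_jv^{-a}, \tag{A.8}
$$
where $\gamma=1/8$ for the tilted prior and $\gamma=0$ for the plain prior. We have $|P''|\lesssim n$ and
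$$
P'=2\gamma n(1-k)k^2+aBk\sum_jn_jt_j\ge0 .
$$

*Part 1.* Consider the interior points at which $S_h+2P'>\Lambda^2\sqrt n$. By part 3 of Lemma A.2, increasing $v$ by $1/(\Lambda\sqrt n)$ at such a point multiplies (A.8) by at least $ce^{\Lambda/2}$. The translated set has probability at most one, so these points have probability at most $Ce^{-\Lambda/2}$. This settles the plain case.

In the tilted case, (A.6) and Markov's inequality show that $W_j\le\Lambda^3n_jt_j$ for all $j$, with probability $1-O(1/\Lambda)$. On that event, for large $n$,
$$
V_h\le n(1-k)+C\Lambda^4\sum_jn_jt_j\le C\Lambda^4k_0^{-2}P'\le2P'/\varepsilon .
$$
This gives part 1.

*Part 2.* By part 1 we may restrict the event to interior points with $S_h\le\Lambda^2\sqrt n$. Given the $\sigma_j$, suppose that the resulting closed set of values of $v$ is non-empty. Since $V_h\ge n(1-1/v)$, it has a largest element $v^*\le1+2n^{-1/3}$.

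At $v^*$ we have $|S_h|+d_h\lesssim n^{2/3}$ for large $n$. By part 3 of Lemma A.2, $|S_h|+d_h\lesssim\Lambda^2n^{2/3}$ on all of $[v_-,v^*+n^{-1/3}]$. The same part then shows that, on this interval,
$$
\partial_v^2\ell=-\tfrac n2\,(1+o(1)).
$$
Moreover $v^{-2-aJ}=1+o(1)$ there, $P$ is increasing, and $\partial_v\ell(v^*)\ge z\sqrt{n/2}$. Substituting $y=\sqrt{n/2}\,|v-v^*|$, we obtain
$$
\frac{\Pi_0(v\le v^*\mid\sigma)}{\Pi_0(v>v^*\mid\sigma)}
\le(1+o(1))\frac{\int_0^\infty e^{-zy-(1-o(1))y^2/2}\,dy}{\int_0^{n^{1/6}/\sqrt2}e^{zy-(1+o(1))y^2/2}\,dy}
=\frac{1-\Phi(z)}{\Phi(z)}+o(1).
$$
So $\Pi_0(v\le v^*\mid\sigma)\le1-\Phi(z)+o(1)$, uniformly in $\sigma$ and $X$. ∎

**Lemma A.7.** *Let $\eta=n^{-1/14}$ and $\rho=\sum_i\min\{\theta_{0i}^2,1\}$. Draw $X$ from $P_{\theta_0}$ and then $(h,\theta)$ from $\Pi_0$. With probability tending to one, uniformly in $\theta_0$,*
$$
|U_h|+\big|\|\theta-T_0\|^2-V_h\big|+\big|\|\theta_0-T_0\|^2-Q_h\big|\le C\eta(R_h+\sqrt n), \tag{A.9}
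$$
$$
\big|\|\theta-X\|^2-n-S_h\big|\le\Lambda^2\sqrt n,\qquad R_h\ge c\rho/\Lambda. \tag{A.10}
$$

*Proof.* Write $\Omega=R_h+\sqrt n$. The coordinates of $\theta$ are independent given $X$ and $h$. So part 2 of Lemma A.2 and Chebyshev's inequality give the first bound in (A.10). They also give $|\|\theta-T_h\|^2-V_h|\le\eta\Omega$, except with probability $O(\Lambda^2\eta^{-2}n^{-1/2})$. Lemma A.3 with $\delta=\eta$ gives $|U_h|\le\eta\Omega$, except with probability $O(\Lambda^4\eta^{-2}n^{-1/2})$.

By (A.2), the conditional mean of $(\theta_i-\theta_{0i})^2$ given $\kappa_i$ is
$$
1-\kappa_i+\{(1-\kappa_i)Z_i-\kappa_i\theta_{0i}\}^2\ge\max\Big\{1-\kappa_i,\;\frac{\kappa_i^2\theta_{0i}^2}{1+Z_i^2}\Big\}\ge\frac{\min\{\theta_{0i}^2,1\}}{4(1+Z_i^2)},
$$
by the Cauchy–Schwarz inequality. Since $\max_iZ_i^2\le4\Lambda$ with probability tending to one, the second bound in (A.10) follows.

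It remains to control $D_h=\|T_h-T_0\|$. The divergence of $T_0$ is the total variance of $\theta$ under $\Pi_0$, which is $\langle V_h+D_h^2\rangle$. Stein's identity therefore gives $E_{\theta_0}\langle D_h^2\rangle=E_{\theta_0}\langle U_h\rangle$. (This is a Bayesian counterpart of the excess degrees of freedom of Tibshirani and Rosset, 2019.) By Lemmas A.3 and A.4,
$$
E_{\theta_0}\langle D_h^2\rangle\lesssim\delta\,(K(\theta_0)+\sqrt n)+\Lambda^4/\delta .
$$
Note that $K(\theta_0)\le\min\{n,\Lambda\rho\}$. If $\rho\le n^{2/3}$, take $\delta=n^{-1/3}$. The bound is then $O(\Lambda^4n^{1/3})=o(\eta^2\sqrt n)$. If $\rho>n^{2/3}$, take $\delta=n^{-1/2}$. The bound is then $O(\Lambda^4\sqrt n)=o(\eta^2\rho/\Lambda)$.

In both cases $D_h^2\le\eta^2\Omega$ with probability tending to one. Replacing $T_h$ by $T_0$ thus changes each of $\|\theta-T_h\|^2$ and $Q_h$ by at most $C\eta\Omega$. This proves (A.9). ∎

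**Proof of Theorems 3.2 and 3.3.** For $y\in\mathbb R^n$ put
$$
\Delta(y)=(1+\varepsilon-\varepsilon')^2\|\theta-y\|^2-\|\theta_0-y\|^2 .
$$
If the ball in either theorem misses $\theta_0$, then $\Pi(\Delta(T)\le0\mid X)\ge1-\alpha$. We prove the stronger statement that, for any deterministic $0\le e_n=o(\sqrt n)$,
$$
\limsup_n\;\sup_{\theta_0}P_{\theta_0}\big\{\Pi(\Delta(T)\le e_n\mid X)\ge1-\alpha\big\}\le\alpha. \tag{A.11}
$$

By Lemma A.7 and Markov's inequality, we may restrict attention to those $X$ for which $|\chi|\le\Lambda\sqrt n$ and (A.9)–(A.10) hold with $\Pi_0$-probability $1-o(1)$. Call $(h,\theta)$ *typical* if it satisfies (A.9)–(A.10), $k\ge2k_0$ and $S_h\le\Lambda^2\sqrt n-\varepsilon'V_h$. Whenever $1-p\ge n^{-2}$, the first parts of Lemmas A.5 and A.6 show that typical pairs have $\Pi_0$-probability $1-o(1)$.

For a typical pair, (A.3) gives the first inequality below. The second follows from it, since $R_h=2V_h-(V_h-Q_h)$:
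$$
V_h-Q_h\ge\varepsilon'V_h-C\Lambda^2\sqrt n-C\eta R_h,\qquad R_h\le3V_h+C\Lambda^2\sqrt n. \tag{A.12}
$$

*Case 1: the plain prior, or the tilted prior with $\rho\le n^{2/3}$.*

Here $p\le e^{-n}$, by Lemma A.5 in the tilted case. Hence $\Delta(T)=\Delta(T_0)+o(1)$ for typical pairs. If such a pair has $\Delta(T)\le e_n$, then (A.9) gives
$$
Q_h-V_h\ge(\varepsilon-\varepsilon')V_h-C\eta R_h-o(\sqrt n). \tag{A.13}
$$
Adding this to the first inequality in (A.12) yields $\varepsilon V_h\lesssim\Lambda^2\sqrt n+\eta R_h$. Since $\eta/\varepsilon=n^{-1/210}$, the second inequality in (A.12) then gives $R_h\lesssim\Lambda^2\sqrt n/\varepsilon$. In particular $V_h\le n^{2/3}$ and $\eta R_h=o(\sqrt n)$. Now (A.3) and (A.13) imply
$$
S_h\ge\chi-o(\sqrt n).
$$

Fix $z>z'>\Phi^{-1}(\alpha)$. If $\chi\ge z\sqrt{2n}$, part 2 of Lemma A.6 shows that, for large $n$,
$$
\Pi(\Delta(T)\le e_n\mid X)\le1-\Phi(z')+o(1)<1-\alpha .
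$$
The event $\chi<z\sqrt{2n}$ has limiting probability $\Phi(z)$, which can be taken arbitrarily close to $\alpha$. This proves (A.11) in Case 1.

*Case 2: the tilted prior with $\rho>n^{2/3}$.*

Now $\varepsilon'=\varepsilon$, so $\Delta(y)$ is affine in $y$. By part 3 of Lemma A.5, the posterior mean at the atom is within $C\sqrt\Lambda/n$ of $X$. Also $\|\theta-\theta_0\|\le\Lambda\sqrt n$ with posterior probability $1-o(1)$. With that probability,
$$
\Delta(T)=(1-p)\Delta(T_0)+p\Delta(X)+o(1). \tag{A.14}
$$
For a typical pair, (A.10) gives $\varepsilon R_h\ge cn^{3/5}/\Lambda$. So $\Lambda^2\sqrt n+\eta R_h=o(\varepsilon R_h)$, and (A.12) becomes
$$
V_h-Q_h\ge c\,\varepsilon R_h. \tag{A.15}
$$
Fix $p_0\in(\alpha,1/2)$. We distinguish three ranges of $p$.

Suppose first that $p\le p_0$. For a typical pair, (A.3), (A.9) and (A.10) give
$$
\Delta(T_0)=V_h-Q_h+o(\varepsilon R_h),\qquad \Delta(X)=Q_h-V_h+o(\varepsilon R_h).
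$$
Hence $\Delta(T)=(1-2p)(V_h-Q_h)+o(\varepsilon R_h)>e_n$. Therefore $\Pi(\Delta(T)>e_n\mid X)\ge1-p_0-o(1)>\alpha$.

For the other two ranges we use draws from the atom. If $1-p\ge n^{-2}$, a typical pair exists, and it satisfies $V_h\le n+S_h\le n+\Lambda^2\sqrt n$. By (A.9) and (A.15),
$$
\|\theta_0-T_0\|^2\le n-cn^{3/5}/\Lambda .
$$
Let $\theta=X+Z'+\Xi$ be a draw from the atom. Projecting orthogonally to $X-T_0$ shows that $\|\theta-T_0\|^2\ge n-\Lambda\sqrt n$ with probability $1-o(1)$. Thus $\Delta(T_0)\ge n^{0.55}$. By (A.14), with probability $1-o(1)$ under the atom,
$$
\Delta(T)\ge p(\|Z'\|^2-\|Z\|^2)+(1-p)n^{0.55}-o(1). \tag{A.16}
$$
If $1-p<n^{-2}$, then (A.16) still holds, because $|\Delta(T_0)|\lesssim n\Lambda$ with probability $1-o(1)$.

If $p_0<p\le1-n^{-0.01}$, the second term of (A.16) dominates. Then $\Pi(\Delta(T)>e_n\mid X)\ge p_0-o(1)>\alpha$.

Finally let $p>1-n^{-0.01}$, and fix $z<\Phi^{-1}(1-\alpha)$. If $\chi\le z\sqrt{2n}$, then (A.16) and the central limit theorem for $\|Z'\|^2$ give
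$$
\Pi(\Delta(T)>e_n\mid X)\ge1-\Phi(z)-o(1)>\alpha .
$$

So in Case 2 the event in (A.11) requires $\chi>z\sqrt{2n}$. The limiting probability $1-\Phi(z)$ of this can be taken arbitrarily close to $\alpha$. The two cases are determined by $\theta_0$ and not by the data, so (A.11) follows. ∎

**Proof of Theorem 3.4.** We work with $\theta=\sqrt m\,\mu$, so that the noise has unit variance. For $\mu_0\in\mathcal S^D(M)$,
$$
\sum_{i>n}\theta_{0i}^2\le mM^2n^{-2D}\le M^2\sqrt n .
$$
For $n<i\le2n$ the posterior of $\theta_i$ is $N(\nu X_i,\nu)$, where $\nu=M^2/(M^2+\sqrt n)$. Hence, under the joint law of the data and a posterior draw, and uniformly in $\mu_0$,
$$
\sum_{i>n}(\theta_i-T_i)^2=M^2\sqrt n+O_P(1),\qquad \Big\{\sum_{i>n}(\theta_{0i}-T_i)^2\Big\}^{1/2}\le Mn^{1/4}+O_P(1).
$$
So the coordinates $i>n$ contribute at least $-n^{1/3}$ to $\|\theta-T\|^2-\|\theta_0-T\|^2$, with probability tending to one.

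Let $\alpha<\alpha'<1/2$, and let $\Delta$ refer to the first $n$ coordinates. Outside an event of vanishing probability, failure to cover implies $\Pi(\Delta(T)\le n^{1/3}\mid X)\ge1-\alpha'$. Honesty follows by applying (A.11) with $\alpha'$ and letting $\alpha'$ decrease to $\alpha$.

For the size, let $\mu_0\in\mathcal S^\beta(M)$ and $N=m^{1/(2\beta+1)}$. In (2.3) take $A_j=I_j$ if $2^{j-1}\le N$, and $A_j=\emptyset$ otherwise. Then
$$
K(\theta_0)\le2N+mM^2N^{-2\beta}=(2+M^2)N .
$$
By Theorem 3.1, the expected total posterior variance of $\theta$ is at most $C(1+M^2)(N+\sqrt n)$. For $\beta\le2D$ we have $\sqrt n\le2N$. Dividing by $m$ and applying Markov's inequality completes the proof. ∎

## References

Baraud, Y. (2004). Confidence balls in Gaussian regression. *Ann. Statist.* 32.

Belitser, E. and Nurushev, N. (2020). Needles and straw in a haystack: robust confidence for possibly sparse sequences. *Bernoulli* 26.

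Beran, R. and Dümbgen, L. (1998). Modulation of estimators and confidence sets. *Ann. Statist.* 26.

Birgé, L. and Massart, P. (2001). Gaussian model selection. *J. Eur. Math. Soc.* 3.

Cai, T. T. and Low, M. G. (2006). Adaptive confidence balls. *Ann. Statist.* 34.

Carvalho, C. M., Polson, N. G. and Scott, J. G. (2010). The horseshoe estimator for sparse signals. *Biometrika* 97.

Castillo, I. and Szabó, B. (2020). Spike and slab empirical Bayes sparse credible sets. *Bernoulli* 26.

Cox, D. D. (1993). An analysis of Bayesian inference for nonparametric regression. *Ann. Statist.* 21.

Donoho, D. L., Johnstone, I. M., Hoch, J. C. and Stern, A. S. (1992). Maximum entropy and the nearly black object. *J. Roy. Statist. Soc. B* 54.

Freedman, D. (1999). On the Bernstein–von Mises theorem with infinite-dimensional parameters. *Ann. Statist.* 27.

Ghosh, P. and Chakrabarti, A. (2014). Posterior concentration properties of a general class of shrinkage priors around nearly black vectors. arXiv preprint.

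Johnstone, I. M. (1988). On inadmissibility of some unbiased estimates of loss. In *Statistical Decision Theory and Related Topics IV*. Springer.

Li, K.-C. (1989). Honest confidence regions for nonparametric regression. *Ann. Statist.* 17.

Lu, K. L. and Berger, J. O. (1989). Estimation of normal means: frequentist estimation of loss. *Ann. Statist.* 17.

Nickl, R. and van de Geer, S. (2013). Confidence sets in sparse regression. *Ann. Statist.* 41.

Ray, K. (2017). Adaptive Bernstein–von Mises theorems in Gaussian white noise. *Ann. Statist.* 45.

Robins, J. and van der Vaart, A. (2006). Adaptive nonparametric confidence sets. *Ann. Statist.* 34.

Rousseau, J. and Szabó, B. (2020). Asymptotic frequentist coverage properties of Bayesian credible sets for sieve priors. *Ann. Statist.* 48.

Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9.

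Strawderman, W. E. (1971). Proper Bayes minimax estimators of the multivariate normal mean. *Ann. Math. Statist.* 42.

Szabó, B., van der Vaart, A. and van Zanten, H. (2015a). Frequentist coverage of adaptive nonparametric Bayesian credible sets. *Ann. Statist.* 43.

Szabó, B., van der Vaart, A. and van Zanten, H. (2015b). Honest Bayesian confidence sets for the $L^2$-norm. *J. Statist. Plann. Inference* 166.

Tibshirani, R. J. and Rosset, S. (2019). Excess optimism: how biased is the apparent error of an estimator tuned by SURE? *J. Amer. Statist. Assoc.* 114.

van der Pas, S., Kleijn, B. and van der Vaart, A. (2014). The horseshoe estimator: posterior concentration around nearly black vectors. *Electron. J. Stat.* 8.

van der Pas, S., Szabó, B. and van der Vaart, A. (2017a). Adaptive posterior contraction rates for the horseshoe. *Electron. J. Stat.* 11.

van der Pas, S., Szabó, B. and van der Vaart, A. (2017b). Uncertainty quantification for the horseshoe. *Bayesian Anal.* 12.

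Zhai, P. S. and Ročková, V. (2026). Horseshoe predictive inference. arXiv:2604.16661.

Zhou, X., Carbonetto, P. and Stephens, M. (2013). Polygenic modeling with Bayesian sparse linear mixed models. *PLoS Genetics* 9.
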